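\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\rep}{{\rm rep}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\ext}{{\rm ext}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\sub}{\hookrightarrow}
\newcommand{\ch}{\check}

\begin{document}

\title{The closure of the cluster fan of an acyclic quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an acyclic quiver with $n$ vertices. The dimension vectors of the summands of a rigid representation of $Q$ span a simplicial cone in $\R^n$, and these cones form the positive part of the cluster fan of $Q$. When $Q$ is wild, this fan is neither closed nor dense. We determine its closure for every $Q$. The generic dimension of the space of extensions between two representations extends to a continuous function $\ext$ of two real vectors, and we prove that the closure is the set of solutions of $\ext(x,x)=0$. We also describe it using only exceptional sequences and the Tits form. Finally, we deduce a stability theorem: a representation $M$ whose self-extensions form a space of dimension $o((\dim M)^2)$ agrees with a rigid representation up to $o(\dim M)$ dimensions.
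\end{abstract}

\maketitle

\section*{Introduction}

The representations of a wild quiver $Q$ cannot be classified, but its general representations can be studied. Kac \cite{Kac} showed that a general representation of dimension vector $d$ splits into summands whose dimension vectors depend only on $d$. The simplest case is when this representation is rigid, that is, has no self-extensions. The dimension vectors of its summands are then real Schur roots, and they span a simplicial cone. The union $\F_Q$ of these cones is the positive part of the cluster fan of $Q$. A basic problem is to decide which directions in $\R^n$ this fan reaches or approaches.

\medskip

For Dynkin quivers the fan fills the positive orthant, and for Euclidean quivers it is dense there; see \cite{Hille, RS}, and \cite{PY} for an extension to all tame algebras. In wild type, the algorithm of Derksen and Weyman \cite{DW} decides which rational rays lie in the fan, and their pictures for three vertices show that its boundary is fractal. Paquette \cite{Paq} began the study of this boundary, in analogy with the limit roots of Coxeter groups \cite{DHR}. He proved that having a strictly imaginary Schur root in the canonical decomposition is an open condition, and that isotropic Schur roots are accumulation points of real Schur roots. For weakly hyperbolic quivers, he described all such accumulation points. Isotropic Schur roots were studied further in \cite{PW}, and the wall and chamber structure at rational points is described in \cite{AI}. To our knowledge, the closure of $\F_Q$ has not been determined for a general wild quiver.

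\medskip

In this paper we determine it. Schofield's generic function $\ext$ extends continuously to real vectors, and it is then clear that $\ext(x,x)=0$ on the closure of $\F_Q$. Our main result, Theorem \ref{Main}, is the converse, for every acyclic quiver. Equivalently, a vector lies outside the closure exactly when it is a non-negative combination of an exceptional sequence in which some block of consecutive terms has negative Tits form. The difficulty lies in the irrational solutions of $\ext(x,x)=0$. The equation gives no reason for even one rational solution to lie nearby. Moreover, a solution can be a sum of several accumulation points of real Schur roots, and these must be approximated simultaneously by roots with no extensions between them. As a consequence, we prove in Theorem \ref{Stability} that every almost rigid representation, general or not, is close to a rigid one.

The main theorem is an analogue of Thurston's theorem that weighted multicurves are dense among measured laminations. The approximation of ergodic components by disjoint curves, due to Lenzhen and Masur \cite{LM}, suggested one step of the proof, although no surface is involved.

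\medskip

Section one recalls the facts we use. In Section two, we develop Schofield's calculus of general subrepresentations for real vectors. In Section three, we introduce initial roots, which allow us to pass to perpendicular categories, and we take limits of canonical decompositions. Section four is the core of the paper and treats the isotropic solutions. The main theorem is proved in Section five, and the stability theorem in Section six.

\section{Euler form, roots and general representations}

Throughout, $k$ is an algebraically closed field and $Q=(Q_0,Q_1)$ is an acyclic quiver with $Q_0=\{1,\ldots,n\}$. Since we argue by induction on $n$, we do not assume that $Q$ is connected. An arrow $a$ has tail $t(a)$ and head $h(a)$. We write $\rep(Q)$ for the category of finite dimensional representations, $d_M$ for the dimension vector of $M$, $P_i$ for the indecomposable projective at $i$, and $e_i$ for the simple root at $i$.

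\subsection{Euler form and the fan}

Let $V=\R^n$ and $V_+=(\R_{\ge 0})^n$. We set $|x|=\sum_i|x_i|$, and $\ch x=x/|x|$ for $x\ne0$. The Euler form
$$\langle x,y\rangle=\sum_{i}x_iy_i-\sum_{a\in Q_1}x_{t(a)}y_{h(a)}$$
satisfies $\langle d_M,d_N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N)$. We put $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ and $q(x)=\langle x,x\rangle$, and we fix $\kappa$ such that $|\langle x,y\rangle|\le\kappa|x||y|$ for all $x,y$.

A representation $R$ is \emph{rigid} if $\Ext^1(R,R)=0$. It then has a dense orbit and at most $n$ non-isomorphic indecomposable summands. An indecomposable rigid representation is \emph{exceptional}. A \emph{Schur root} is the dimension vector of a representation with endomorphism ring $k$. It is either an imaginary root or a real root $\alpha$, and in the second case it is the dimension vector of a unique exceptional representation $M_\alpha$. An \emph{accumulation point} of a set of positive roots is a limit of vectors $\ch\alpha_\ell$, where the $\alpha_\ell$ are pairwise distinct roots in the set.

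We denote by $\F=\F_Q$ the union, over all rigid $R$, of the cones spanned by the dimension vectors of the summands of $R$. Its closure $\Fbar$ is the closure of the set of non-negative multiples of the vectors $d_R$.

\subsection{General representations}

For dimension vectors $c,d$, let $\hom(c,d)$ and $\ext(c,d)$ be the minimal values of $\dim\Hom(M,N)$ and $\dim\Ext^1(M,N)$ with $d_M=c$ and $d_N=d$. These values are taken on a dense open set of pairs. The following is \cite[Theorems 3.3 and 5.4]{Sch}; see \cite{CB} for positive characteristic.

\begin{Prop}[Schofield, Crawley-Boevey]\label{Schofield}
Let $c,d$ be dimension vectors.
\begin{enumerate}[$(1)$]
\item We have $\ext(c,d)=0$ if and only if a general representation of dimension vector $c+d$ has a subrepresentation of dimension vector $c$, if and only if every such representation has one. In this case we write $c\sub c+d$.
\item We have $\displaystyle \ext(c,d)=\max_{c'\sub c}\,(-\langle c',d\rangle)=\max_{d'\sub d}\,(-\langle c,d-d'\rangle)$.
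\end{enumerate}
\end{Prop}

We call $M$ \emph{typical} if $d_U\sub d_M$ for every subrepresentation $U$ of $M$. General representations are typical, and hence so are rigid ones. We will use the canonical decomposition in the following form \cite{Kac,Sch,DW,DW2}.

\begin{Prop}[Kac, Schofield, Derksen-Weyman]\label{Canonical}
Every dimension vector $d$ can be written as $m_1\beta_1+\cdots+m_r\beta_r$, with $r\le n$, positive integers $m_i$ and distinct Schur roots $\beta_i$, in such a way that $\ext(\beta_i,\beta_j)=0$ for $i\ne j$ and $\hom(\beta_i,\beta_j)=0$ for $i<j$. If $d$ is the dimension vector of a rigid representation, then all $\beta_i$ are real. Moreover, $\hom(\beta,\beta)=0$ for every imaginary Schur root $\beta$.
\end{Prop}

\subsection{Perpendicular categories}

Let $R$ be rigid with $r$ non-isomorphic indecomposable summands. Let $R^\perp$ be the category of all $X$ with $\Hom(R,X)=\Ext^1(R,X)=0$, define ${}^\perp R$ dually, and let $\C(R)$ be the thick subcategory generated by $R$. By \cite{GL,Sch0}, these are equivalent to the categories of representations of acyclic quivers with $n-r$, $n-r$ and $r$ vertices, respectively. The inclusions in $\rep(Q)$ are exact, preserve $\Ext^1$, and are injective on Grothendieck groups. The Grothendieck group of $\C(R)$ is spanned by the summands of $R$. We have ${}^\perp\C(R)={}^\perp R$ and $\C(R)=P^\perp$, where $P$ is a projective generator of ${}^\perp R$. For any of these categories $\C$, we let $V_+(\C)$ be the cone sp-anned by the dimension vectors of its objects.

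\subsection{The imaginary cone}

Let $Z=Z_Q$ be the closed convex cone generated by the positive imaginary roots and the accumulation points of the positive real roots. The following properties are standard; compare \cite[Chapter 5]{KacBook}.

\begin{Lemma}\label{Cone}
The cone $Z$ is stable under the Weyl group. Let $x,y\in Z$ and let $\beta$ be a positive real root.
\begin{enumerate}[$(1)$]
\item We have $(x,\beta)\,|\beta|\le|x|$ and $(x,y)\le0$.
\item If $(x,y)=0$, then $(x,\beta)(y,\beta)\ge0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An element of the Weyl group permutes the positive imaginary roots and makes only finitely many positive real roots negative, so it preserves $Z$. In particular $x-(x,\beta)\beta\in Z\subseteq V_+$, and summing the coordinates gives the first inequality. This inequality gives $(x,y)\le0$ when $y$ is an accumulation point. When $y$ is an imaginary root, we may move it by the Weyl group so that $(e_i,y)\le0$ for all $i$, and again $(x,y)\le 0$. This proves (1). For (2), apply (1) to $x-(x,\beta)\beta$ and $y$.
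\end{proof}

\subsection{Coxeter transformation}

The Coxeter transformation $C$ belongs to the Weyl group and satisfies $\langle x,y\rangle=-\langle y,Cx\rangle$. In particular, it preserves the Euler form. Suppose that $Q$ is connected and not Dynkin. The \emph{preprojective roots} $C^{-\ell}d_{P_i}$, $\ell\ge0$, are pairwise distinct real Schur roots, and every subrepresentation of a preprojective representation is a direct sum of preprojectives. In Euclidean type, the rays of the preprojective roots converge to the ray of the null root $\delta$, and $C\delta=\delta$. In wild type we have the following \cite{Ringel,PT}.

\begin{Prop}[Ringel, de la Pe\~na-Takane]\label{Spectral}
Let $Q$ be connected and wild. There is $\lambda>1$ such that $\lambda^{-1}$ is a simple eigenvalue of $C$ and all other eigenvalues have modulus greater than $\lambda^{-1}$. It has a strictly positive eigenvector $y^-$, and for each $i$ the vectors $\lambda^{-\ell}C^{-\ell}d_{P_i}$ converge to a positive multiple of $y^-$.
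\end{Prop}

\section{Generic extensions of real vectors}

In this section, we extend $\hom$ and $\ext$ to $V_+$ and show that the usual exact sequence arguments remain valid there.

\begin{Lemma}\label{Extend}
The function $\ext$ has a unique continuous extension to $V_+\times V_+$ that is positively homogeneous in each variable. The extension is subadditive in each variable, and $0\le\ext(x,y)\le\kappa|x||y|$.
\end{Lemma}

\begin{proof}
The first formula in Proposition \ref{Schofield}(2) shows that $\ext(c,-)$ is homogeneous, subadditive and Lipschitz with constant $\kappa|c|$. The second formula shows the same for $\ext(-,d)$, with constant $\kappa|d|$. Hence $\ext$ extends by homogeneity to rational vectors, and it is uniformly continuous on bounded sets of these.
\end{proof}

We set $\hom(x,y)=\langle x,y\rangle+\ext(x,y)$. This function is also continuous, non-negative and subadditive in each variable. If $c$ is a dimension vector, then the first formula in Proposition \ref{Schofield}(2) holds for all $d\in V_+$, so the zero set of $\ext(c,-)$ is a rational polyhedral cone. The same is true of $\ext(-,c)$.

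Let $x,y,u\in V_+$. We write $x\perp y$ if $\hom(x,y)=\ext(x,y)=0$. We write $u\sub x$ if $x-u\in V_+$ and $\ext(u,x-u)=0$. The vectors $x,y$ are \emph{compatible} if $\ext(x,y)=\ext(y,x)=0$. A sum of pairwise compatible vectors is written with the sign $\oplus$, and its terms are called \emph{summands}. Following the terminology of \cite{DF}, we say that $x$ is \emph{tame} if $\ext(x,x)=0$. We say that $x$ is \emph{null} if $x\perp x$.

The next lemma reduces statements about the relation $\sub$ to the rational case.

\begin{Lemma}\label{Approx}
If $\ext(x,y)=0$, then there are rational vectors $x_\ell\to x$ and $y_\ell\to y$ in $V_+$ with $\ext(x_\ell,y_\ell)=0$.
\end{Lemma}

\begin{proof}
Let $\pi=\sum_id_{P_i}$, so that $\langle\pi,u\rangle=|u|$ for $u\in V_+$. Given a small rational $s>0$, choose rational $c,d\in V_+$ within $s$ of $x,y$, with $\ext(c,d)\le s^2$. It suffices to find a rational $d'\in V_+$ with $|d'|\le s$, $d-d'\in V_+$ and $\ext(c+s\pi,d-d')=0$. After scaling $c,d,s$ by a common denominator, we may assume that they are integral.

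Let $N$ be typical of dimension vector $d$. Choose a quotient $N/U$ whose dimension vector $d'$ maximizes $-\langle c+s\pi,d'\rangle$. The maximum is non-negative, so $s|d'|\le-\langle c,d'\rangle\le\ext(c,d)\le s^2$. By maximality, every quotient $U/U'$ of $U$ satisfies $\langle c+s\pi,d_{U/U'}\rangle\ge0$. Proposition \ref{Schofield} now gives $\ext(c+s\pi,d_U)=0$.
\end{proof}

\begin{Lemma}\label{Monotone}
Let $u\sub x$, put $w=x-u$, and let $y\in V_+$.
\begin{enumerate}[$(1)$]
\item We have
\begin{align*}
\ext(u,y)&\le\ext(x,y), & \hom(y,u)&\le\hom(y,x),\\
\ext(y,w)&\le\ext(y,x), & \hom(w,y)&\le\hom(x,y).
\end{align*}
In particular, replacing either argument of $\hom$ or $\ext$ by one of its summands does not increase the value.
\item If $u\perp w$, then $\ext(u,u)$ and $\ext(w,w)$ are at most $\ext(x,x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For integral vectors, (1) follows from the left exactness of $\Hom$ and the right exactness of $\Ext^1$, applied to a subrepresentation of dimension vector $u$ of a general representation of dimension vector $x$. The general case follows from Lemma \ref{Approx}. If $u\perp w$, then $\langle u,x\rangle=q(u)$, and (1) gives
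$$\ext(u,u)=\hom(u,u)-q(u)\le\hom(u,x)-\langle u,x\rangle=\ext(u,x)\le\ext(x,x).$$
The inequality for $w$ is dual.
\end{proof}

\begin{Lemma}\label{Split}
Let $\beta$ be a real Schur root, $m\ge0$ and $x\in V_+$. If $u\sub m\beta+x$, then $u=u_1+u_2$, where $u_2\sub x$ and $u_1$ is a non-negative combination of dimension vectors of subrepresentations of $M_\beta$.
\end{Lemma}

\begin{proof}
Suppose first that $u,m,x$ are integral, and let $N$ be typical of dimension vector $x$. Then $M_\beta^m\oplus N$ has a subrepresentation $U$ of dimension vector $u$. The intersection $U\cap M_\beta^m$ is filtered by subrepresentations of $M_\beta$, and the corresponding quotient of $U$ embeds in $N$. This settles the rational case.

In general, Lemma \ref{Approx} gives rational $u_\ell\sub y_\ell$ with $u_\ell\to u$ and $y_\ell\to m\beta+x$. Choose rational $m_\ell\ge 0$ with $m_\ell\to m$ and $y_\ell-m_\ell\beta\in V_+$. Apply the rational case and pass to a convergent subsequence.
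\end{proof}

\begin{Lemma}\label{Perp}
Let $R$ be rigid. Then $V_+(R^\perp)=\{x\in V_+\mid d_R\perp x\}$. On this cone, the functions $\hom$ and $\ext$ of the category $R^\perp$ agree with those of $\rep(Q)$. The dual statements hold for ${}^\perp R$.
\end{Lemma}

\begin{proof}
Both sets are rational polyhedral cones. Since $R$ has a dense orbit, a dimension vector $d$ satisfies $d_R\perp d$ if and only if some representation of dimension vector $d$ lies in $R^\perp$. In this case a general one does. Both assertions follow.
\end{proof}

\section{Initial roots and the canonical decomposition}

Let $x\in V_+$. We say that a real Schur root $\alpha$ is \emph{initial} for $x$ if
$$x=p\alpha+x'\quad\text{with}\quad p\ge0,\ x'\in V_+,\ \alpha\perp x'.$$
In this case $p=\langle\alpha,x\rangle$ and $p\alpha\sub x$. For fixed $\alpha$, the vectors $x$ with this property form a rational polyhedral cone. \emph{Terminal} roots are defined dually, by the condition $x'\perp\alpha$. Passing to the opposite quiver exchanges the two notions and does not change $\F$.

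Let $M$ be a representation with $\Ext^1(M_\alpha,M)=0$, and consider the evaluation map
$$f_M:M_\alpha\otimes\Hom(M_\alpha,M)\to M.$$
Since $\Hom(M_\alpha,f_M)$ is bijective, the kernel and the cokernel of $f_M$ lie in $M_\alpha^\perp$. Hence $\alpha$ is initial for $d_M$ whenever $f_M$ is injective.

\begin{Lemma}\label{Summand}
If $\alpha$ is initial for $x$, then it is initial for every summand of $x$.
\end{Lemma}

\begin{proof}
Let $J$ be an injective cogenerator of $M_\alpha^\perp$. By Lemma \ref{Monotone}, it suffices to show that $\alpha$ is initial for $x$ if and only if $\ext(\alpha,x)=\ext(x,d_J)=0$. These conditions are necessary by subadditivity. They define a rational polyhedral cone, so for the converse we may assume that $x=d_M$ with $\Ext^1(M_\alpha,M)=\Ext^1(M,J)=0$. Let $N$ and $I$ be the kernel and the image of $f_M$. Then $\Hom(N,J)\cong\Ext^1(I,J)$, and the latter is a quotient of $\Ext^1(M,J)=0$. As $N\in M_\alpha^\perp$, we get $N=0$.
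\end{proof}

The main theorem will be proved by induction on $n$. We denote by (H) the induction hypothesis: \emph{for every acyclic quiver $Q'$ with fewer than $n$ vertices, every tame vector lies in $\Fbar_{Q'}$}. It will be used through the following lemma and its dual for terminal roots. The proof uses Bongartz's universal extension.

\begin{Lemma}\label{Star}
Assume {\rm (H)}. Let $\alpha$ be initial for $x=p\alpha+x'$. Suppose that $x'$ is tame, which is the case if $x$ is tame. Then for every $t\ge\ext(x,\alpha)$, the vector $x+t\alpha$ lies in $\Fbar$ and is compatible with $\alpha$.
\end{Lemma}

\begin{proof}
If $x$ is tame, then so is $x'$, by Lemma \ref{Monotone}(2). By (H) and Lemma \ref{Perp}, we have $x'=\lim t_\ell d_{R_\ell}$ with $t_\ell\ge 0$ and $R_\ell\in M_\alpha^\perp$ rigid. Let $m_\ell=\dim\Ext^1(R_\ell,M_\alpha)=\ext(d_{R_\ell},\alpha)$ and form the universal extension
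$$0\to M_\alpha^{m_\ell}\to\tilde R_\ell\to R_\ell\to0.$$
The long exact sequences show that $\tilde R_\ell\oplus M_\alpha$ is rigid. Since $t_\ell m_\ell\to\ext(x',\alpha)$, the vector $x'+t'\alpha$ lies in $\Fbar$ and is compatible with $\alpha$ for every $t'\ge\ext(x',\alpha)$. Finally,
$$\ext(x',\alpha)=\hom(x',\alpha)-\langle x',\alpha\rangle\le\hom(x,\alpha)-\langle x,\alpha\rangle+p=\ext(x,\alpha)+p,$$
so we may take $t'=p+t$.
\end{proof}

We now take limits of canonical decompositions.

\begin{Prop}\label{Decomp}
Every $x\in V_+$ has a decomposition
$$x=p_1\alpha_1\oplus\cdots\oplus p_r\alpha_r\oplus z,$$
where the $\alpha_i$ are distinct real Schur roots, the $p_i$ are positive, $z\in Z$ and $\hom(z,z)=0$. It can be chosen with the following properties.
\begin{enumerate}[$(1)$]
\item If $r>0$, then some real Schur root $\alpha$ is initial for $x$ and satisfies $\ext(x,\alpha)=0$.
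\item If $x\in\Fbar$, then $z$ is a sum of at most $n-r$ pairwise compatible multiples of accumulation points of real Schur roots.
\end{enumerate}
In particular, every $x$ with $\hom(x,x)=0$ lies in $Z$.
\end{Prop}

\begin{proof}
Write $x=\lim t_\ell d_\ell$ with dimension vectors $d_\ell$ and $t_\ell>0$. If $x\in\Fbar$, take the $d_\ell$ to be dimension vectors of rigid representations. Let $d_\ell=\sum_im_{i\ell}\beta_{i\ell}$ be as in Proposition \ref{Canonical}. Passing to a subsequence, we may assume that the number of terms is constant, that each $t_\ell m_{i\ell}\beta_{i\ell}$ has a limit $x_i$, and that each index $i$ is of one of two kinds. Either $\beta_{i\ell}$ is a real root independent of $\ell$, and we call $i$ \emph{constant}, or the $\beta_{i\ell}$ are all imaginary, or all real with $|\beta_{i\ell}|\to\infty$.

The $x_i$ are pairwise compatible by continuity. If $i$ is not constant, then $x_i\in Z$ and $\hom(x_i,x_i)=0$. If $i\ne j$ are both not constant, then
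$$\hom(x_i,x_j)+\hom(x_j,x_i)=(x_i,x_j)\le0$$
by Lemma \ref{Cone}. So the sum $z$ of these $x_i$ lies in $Z$ and has $\hom(z,z)=0$. The nonzero $x_i$ with $i$ constant give the terms $p_i\alpha_i$. This proves the existence of the decomposition, and (2). The last assertion follows because $p_i^2\le\hom(x,x)$ by Lemma \ref{Monotone}.

For (1), let $\alpha$ be the root with the smallest constant index, and put $A=M_\alpha$. We have $\ext(d_\ell,\alpha)=0$, so $\ext(x,\alpha)=0$. It remains to show that $\alpha$ is initial for every $\beta_{i\ell}$ when $\ell$ is large. This is clear for constant $i$, since then $\beta_{i\ell}=\alpha$ or $\alpha\perp\beta_{i\ell}$. For the other indices, let $M$ be a general representation of dimension vector $\beta_{i\ell}$. It is indecomposable and $\Ext^1(A,M)=\Ext^1(M,A)=0$. We show, by the argument of Happel and Ringel \cite{HR}, that $f_M:A^h\to M$ is injective or surjective.

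Let $I$ be its image. The map $\Ext^1(M/I,A^h)\to\Ext^1(M/I,I)$ is surjective, so there is an exact sequence $0\to A^h\to I\oplus X\to M\to0$ for some $X$. This sequence splits, so $I$ is a summand of $A^h\oplus M$. Either $I=M$, or $I$ is a power of $A$. In the second case $f_M$ is injective, because $\Hom(A,f_M)$ is.

If $M$ is a quotient of a power of $A$, then $\Ext^1(M,Y)=0$ for every quotient $Y$ of a power of $A$. So any direct sum of representations $M$ for which $f_M$ is surjective is rigid. There are therefore at most $n$ of them, and they are exceptional. Since $i$ is not constant, $f_M$ is injective for large $\ell$, as required.
\end{proof}

\section{Null vectors}

Throughout this section, we assume (H) and fix a null vector $x$ such that
\begin{equation}\tag{$*$}
\text{no real Schur root $\alpha$ satisfies $\alpha\perp x$ or $x\perp\alpha$.}
\end{equation}
By Proposition \ref{Decomp}, $x$ and all its summands lie in $Z$. Consider the linear forms
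$$\phi(u)=\langle u,x\rangle,\qquad\psi(u)=-\langle x,u\rangle,\qquad\text{so that}\qquad(u,x)=\phi(u)-\psi(u).$$
If $u\sub x$, then $\ext(u,x)=\hom(x,u)=0$ by Lemma \ref{Monotone}. Hence $\phi(u)=\hom(u,x)$ and $\psi(u)=\ext(x,u)$, and both are non-negative.

Let $\alpha$ be initial for $x$. By $(*)$ we have $\phi(\alpha)>0$, so a positive multiple $u$ of $\alpha$ satisfies $u\sub x$. Thus $\hom(x,\alpha)=0$, and $\psi(\alpha)=\ext(x,\alpha)$ is positive by $(*)$. We call
$$\psi(\alpha)/\phi(\alpha)>0$$
the \emph{slope} of $\alpha$. It is less than one exactly when $(\alpha,x)>0$. We will show that $x\in\Fbar$ as soon as there is an initial root of slope less than one. The first lemma produces such roots.

\begin{Lemma}\label{Extreme}
Let $0<\rho\le1$. If $u\sub x$ and $\psi(u)<\rho\,\phi(u)$, then $x$ has an initial root of slope less than $\rho$.
\end{Lemma}

\begin{proof}
Let $d$ be a nonzero dimension vector, and let $\Gamma(d)$ be the cone generated by all $c\sub d$. We claim that each extreme ray of $\Gamma(d)$ is spanned by a Schur root and contains a vector $c\ne0$ with $c\perp d-c$.

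Choose a linear form $\theta$ that is non-positive on $\Gamma(d)$ and vanishes there exactly on the given ray. Let $M$ be typical of dimension vector $d$, and let $U\ne 0$ be maximal among its subrepresentations with $\theta(d_U)=0$. The form $\theta$ is non-negative on the quotients of $U$ and negative on the nonzero subrepresentations of $M/U$. So $\Hom(U,M/U)=0$, and $c=d_U$ satisfies $c\perp d-c$. Now let $Y$ be minimal among the nonzero subrepresentations with $\theta(d_Y)=0$. The form $\theta$ vanishes on the image of any endomorphism of $Y$, so every nonzero endomorphism is invertible. Thus $d_Y$ is a Schur root on the ray, and the claim is proved.

Put $f=\rho\phi-\psi$, so that $f(u)>0$. By Lemma \ref{Approx}, there are rational $u_\ell\sub x_\ell$ with $u_\ell\to u$ and $x_\ell\to x$. We apply the claim to integral multiples of the $x_\ell$, and write $u_\ell$ as a sum of vectors on extreme rays. We obtain Schur roots $\gamma_\ell$ and positive multiples $c_\ell$ of $\gamma_\ell$ with
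$$c_\ell\perp x_\ell-c_\ell\qquad\text{and}\qquad f(\ch\gamma_\ell)\ge f(\ch u_\ell).$$
We may assume that $\ch\gamma_\ell$ has a limit $w$, and then $f(w)>0$. By Lemmas \ref{Extend} and \ref{Monotone}(2),
$$-\langle c_\ell,x_\ell\rangle=-q(c_\ell)\le\ext(c_\ell,c_\ell)\le\min\bigl(\kappa|c_\ell|^2,\ext(x_\ell,x_\ell)\bigr)\le|c_\ell|\sqrt{\kappa\,\ext(x_\ell,x_\ell)}.$$
Dividing by $|c_\ell|$ and passing to the limit gives $\phi(w)\ge0$. Therefore
$$(w,x)=f(w)+(1-\rho)\phi(w)>0,$$
and $w\notin Z$ by Lemma \ref{Cone}. It follows that infinitely many $\gamma_\ell$ are equal to the same real Schur root $\alpha$. This root is initial for the corresponding $x_\ell$, hence for $x$, and $f(\alpha)>0$.
\end{proof}

When there are infinitely many initial roots of small slope, they approximate one summand of $x$ and become nearly compatible with the rest.

\begin{Prop}\label{Infinite}
If $x$ has infinitely many initial roots of slope less than one, then $x\in\Fbar$.
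\end{Prop}

\begin{proof}
Choose such roots $\alpha_\ell$ with $|\alpha_\ell|\to\infty$ and $\ch\alpha_\ell\to w$. Then $w\in Z$. Let $t\ge0$ be maximal such that $x=tw\oplus z$ for some $z\in V_+$. The maximum exists because this condition is closed and holds for $t=0$.

The summands $tw$ and $z$ lie in $Z$, and $(tw,z)=0$ by Lemma \ref{Monotone}. Since $(\alpha_\ell,x)>0$, Lemma \ref{Cone}(2) gives $(\alpha_\ell,z)\ge0$. By Lemma \ref{Summand}, we can write
$$z=p_\ell\alpha_\ell+z_\ell,\qquad\alpha_\ell\perp z_\ell,\qquad p_\ell=\langle\alpha_\ell,z\rangle\ge0.$$
We have $\hom(z_\ell,\alpha_\ell)\le\hom(z,\alpha_\ell)\le\hom(x,\alpha_\ell)=0$. Consequently,
\begin{equation}\label{Bounds}
\ext(z,\alpha_\ell)=-\langle z,\alpha_\ell\rangle\le p_\ell,\qquad\ext(z_\ell,\alpha_\ell)=p_\ell-\langle z,\alpha_\ell\rangle\le2p_\ell.
\end{equation}
As $p_\ell|\alpha_\ell|\le|z|$, we may assume that $p_\ell|\alpha_\ell|$ has a limit $s$. Then $z_\ell$ converges to $z'=z-sw$. We have $\ext(w,z')=0$ by continuity, and
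$$\ext(z',w)=\lim\ext(z_\ell,\ch\alpha_\ell)\le\lim2p_\ell/|\alpha_\ell|=0.$$
Hence $x=(t+s)w\oplus z'$, and the maximality of $t$ forces $s=0$.

By Lemma \ref{Star} and (\ref{Bounds}), the vectors $z+p_\ell\alpha_\ell+t\ch\alpha_\ell$ lie in $\Fbar$. Since $p_\ell|\alpha_\ell|\to0$, they converge to $z+tw=x$.
\end{proof}

The following example shows that this does not cover all cases.

\begin{Exam}
Let $Q$ have two vertices and at least three arrows, and let $x=y^-$. An exceptional pair of $\rep(Q)$ consists either of the two simples, or of two consecutive preprojectives, or of two consecutive preinjectives. Only in the first case does its cone contain $x$. So the simple projective root is the only initial root of $x$, and its slope is $\lambda^{-1}$. Here $x$ is approximated by preprojective roots instead.
\end{Exam}

We now show that this example is the model for the finite case: $x$ has a summand that is the special eigenvector $y^-$ of a subcategory.

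\begin{Prop}\label{Finite}
If the set of initial roots of $x$ of slope less than one is finite and non-empty, then $x\in\Fbar$.
\end{Prop}

\begin{proof}
Let $\beta$ be an initial root of minimal slope $\rho$, so that $0<\rho<1$. Put $p=\phi(\beta)$, $m=\psi(\beta)=\ext(x,\beta)$ and $f=\rho\phi-\psi$. Then $f(\beta)=f(x)=0$. By Lemma \ref{Extreme}, we have $f(u)\le0$ whenever $u\sub x$. If $U$ is a nonzero subrepresentation of $M_\beta$, then $\ext(d_U,\beta-d_U)=0$ and $\ext(d_U,x-p\beta)=0$. Hence $pd_U\sub x$, and
\begin{equation}\label{Subs}
f(d_U)\le0,\qquad\phi(d_U)\ge p\langle d_U,\beta\rangle=p\dim\Hom(U,M_\beta)>0.
\end{equation}

\smallskip

\emph{Step 1: the vector $\tilde x=x+m\beta$.} By Lemma \ref{Star}, $\tilde x$ is compatible with $\beta$. As $\langle\tilde x,\beta\rangle=0$, we have $\tilde x\perp\beta$. Decompose
$$\tilde x=r_1\gamma_1\oplus\cdots\oplus r_s\gamma_s\oplus z$$
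as in Proposition \ref{Decomp}. Each of these summands $u$ satisfies $u\sub\tilde x$, so $f(u)\le0$ and $\phi(u)\ge0$ by Lemma \ref{Split} and (\ref{Subs}). Since $f(\tilde x)=0$, the form $f$ vanishes on every $\gamma_i$ and on $z$. Thus $(z,x)=(1-\rho)\phi(z)$. But $(z,x)\le0$ because $z\in Z$, so
$$\phi(z)=\psi(z)=0.$$

\smallskip

\emph{Step 2: $z$ is a summand of $x$.} Write $z=u_1+u_2$ as in Lemma \ref{Split}. Since $\phi(z)=0$, the second inequality in (\ref{Subs}) forces $u_1=0$. So $z\sub x$. Put $v=x-z$. Then $\hom(v,z)\le\hom(x,x)=0$, while $\langle v,z\rangle=-\psi(z)-q(z)\ge0$. Hence $\ext(v,z)=0$ and $x=v\oplus z$.

\smallskip

\emph{Step 3: a subcategory containing $v$.} The representation $R=M_\beta\oplus\bigoplus_iM_{\gamma_i}$ is rigid. Let $\D=\C(R)=P^\perp$, where $P$ is a projective generator of ${}^\perp R$. The vector $g=\sum_ir_i\gamma_i=m\beta+v$ lies in $V_+(\D)$. We have $m\beta\sub g$, because $\ext(\beta,v)\le\ext(\beta,x)=0$. So $\ext(d_P,v)\le\ext(d_P,g)=0$. As $\langle d_P,v\rangle=0$, Lemma \ref{Perp} gives $v\in V_+(\D)$.

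Next, we have $z\perp\beta$ because $z$ is a summand of $\tilde x$. We also have $\ext(z,\gamma_i)=0$ and
$$r_i\hom(z,\gamma_i)\le\hom(x,\tilde x)\le\hom(x,x)+m\hom(x,\beta)=0.$$
So $z\in V_+({}^\perp R)$, and therefore $z\perp\gamma$ for every real Schur root $\gamma$ of $\D$. For such a root we get $\psi(\gamma)=-\langle v,\gamma\rangle$. In particular $v\ne0$, since $\psi(\beta)>0$.

The form $f$ vanishes on the Grothendieck group of $\D$, which is spanned by $\beta$ and the $\gamma_i$. Hence $(\gamma,x)=(\rho^{-1}-1)\psi(\gamma)$, and Lemma \ref{Cone}(1) gives
\begin{equation}\label{Decay}
-\langle v,\gamma\rangle\le K/|\gamma|\quad\text{for all real Schur roots $\gamma$ of $\D$,}
\end{equation}
where $K=\rho|x|/(1-\rho)$.

\smallskip

\emph{Step 4: the shape of $v$.} Choose a connected component $\D_1$ of $\D$ in which the component $v_1$ of $v$ is nonzero. Let $C$ be the Coxeter transformation of $\D_1$, and let $\pi_i$ be the dimension vectors of its indecomposable projectives. The coordinates of a vector $u$ in the basis of simples of $\D_1$ are the numbers $\langle\pi_i,u\rangle$.

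The vector $v_1$ is null, so it lies in the imaginary cone of $\D_1$ by Proposition \ref{Decomp}. Thus $\D_1$ is not Dynkin, and all the $C^\ell v_1$ have non-negative coordinates. Applying (\ref{Decay}) to preprojective roots gives
$$0\le\langle\pi_i,C^{\ell+1}v_1\rangle=-\langle v,C^{-\ell}\pi_i\rangle\le K/|C^{-\ell}\pi_i|.$$
Hence $C^\ell v_1\to0$. If $\D_1$ were Euclidean, then $v_1$ would be a multiple of its null root and would be fixed by $C$. So $\D_1$ is wild. By Proposition \ref{Spectral}, the above estimate reads $|C^\ell v_1|=O(\lambda^{-\ell})$. By the same proposition, this forces $v_1$ to be a positive multiple of the eigenvector $y^-$ of $\D_1$.

\smallskip

\emph{Step 5: approximation.} Write $x=v_1\oplus z_1$, where $z_1=z+(v-v_1)$. Let $\gamma$ be a preprojective root of $\D_1$. Then $z_1\perp\gamma$, so $\gamma$ is terminal for the tame vector $z_1$.

Every nonzero subobject $U$ of $M_\gamma$ in $\D_1$ is a sum of preprojectives, so $\langle d_U,v_1\rangle>0$. Since $v_1$ has positive coordinates, Proposition \ref{Schofield}(2) in $\D_1$ shows that $\epsilon\gamma\sub v_1$ for small $\epsilon>0$. Therefore $\epsilon\,\ext(\gamma,z_1)\le\ext(v_1,z_1)=0$. By the dual of Lemma \ref{Star}, we have $z_1+t\gamma\in\Fbar$ for all $t\ge0$. As $v_1$ is a limit of multiples of preprojective roots of $\D_1$, we conclude that $x\in\Fbar$.
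\end{proof}

\section{The closure of the fan}

Recall that a sequence $(\alpha_1,\ldots,\alpha_r)$ of real Schur roots is \emph{exceptional} if $\alpha_i\perp\alpha_j$ for $i<j$. We can now prove the main result of the paper.

\begin{Theo}\label{Main}
Let $Q$ be an acyclic quiver with $n$ vertices and let $x\in V_+$. The following are equivalent.
\begin{enumerate}[$(a)$]
\item The vector $x$ is a limit of non-negative multiples of dimension vectors of rigid representations, that is, $x\in\Fbar_Q$.
\item We have $\ext(x,x)=0$.
\item Whenever $x=p_1\alpha_1+\cdots+p_r\alpha_r$ with $(\alpha_1,\ldots,\alpha_r)$ exceptional and all $p_i\ge0$, we have $q(p_i\alpha_i+\cdots+p_j\alpha_j)\ge0$ for all $i\le j$.
\item The vector $x$ is a sum of at most $n$ pairwise compatible vectors, each a non-negative multiple of a real Schur root or of an accumulation point of real Schur roots.
\end{enumerate}
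\end{Theo}

\begin{proof}
Proposition \ref{Decomp}(2) shows that (a) implies (d). Real Schur roots and their accumulation points are tame, so (d) implies (b) by subadditivity.

We prove that (b) implies (a) by induction on $n$. The case $n\le1$ is trivial, so we may assume (H). Let $x$ be tame. If $\hom(x,x)\ne0$, then Proposition \ref{Decomp}(1) gives an initial root $\alpha$ with $\ext(x,\alpha)=0$, and $x\in\Fbar$ by Lemma \ref{Star}. So we may assume that $x$ is null. If $(*)$ fails, then by Lemma \ref{Perp}, $x$ is a tame vector of a perpendicular category with $n-1$ simples, and (H) applies. So we may assume $(*)$. Applying it to the roots $d_{P_i}$ shows that all coordinates of $x$ are positive.

Suppose first that $(e_i,x)\le0$ for all $i$. Since $\sum_ix_i(e_i,x)=2q(x)=0$, all the $(e_i,x)$ vanish. By \cite[Theorem 4.3]{KacBook}, every connected component of $Q$ is Euclidean, and $x$ restricts to a multiple of the null root on each of them. Choosing a preprojective root in each component, we see that $x\in\Fbar$.

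Otherwise $(e_i,x)>0$ for some $i$. Replacing $Q$ by its opposite if necessary, we may assume that $\langle e_i,x\rangle>0$. For small $\epsilon>0$ we have
$$\ext(e_i,x-\epsilon e_i)=\max(0,\epsilon-\langle e_i,x\rangle)=0,$$
so $\epsilon e_i\sub x$. By Lemma \ref{Extreme} with $\rho=1$, the vector $x$ has an initial root of slope less than one. Now Proposition \ref{Infinite} or Proposition \ref{Finite} gives $x\in\Fbar$. This completes the induction, and shows that (H) always holds.

If (b) holds, then two applications of Lemma \ref{Monotone}(2) show that each vector $u=p_i\alpha_i+\cdots+p_j\alpha_j$ in (c) is tame. So $q(u)=\hom(u,u)\ge0$, and (c) holds.

Finally, we prove by induction on $n$ that (c) implies (b). The simple roots can be ordered to form an exceptional sequence, so (c) gives $q(x)\ge0$. If $\hom(x,x)=0$, this yields $\ext(x,x)=0$. Otherwise, Proposition \ref{Decomp}(1) gives $x=p\alpha+x'$ with $\alpha$ initial and $\ext(x,\alpha)=0$. Placing $\alpha$ in front of an exceptional sequence of $M_\alpha^\perp$ gives one of $\rep(Q)$, so $x'$ satisfies (c) in $M_\alpha^\perp$. By induction $x'$ is tame. Lemma \ref{Star} gives $x\in\Fbar$, and so $x$ is tame.
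\end{proof}

The full \emph{cluster fan} of $Q$ consists of the cones spanned by the dimension vectors of the summands of a rigid representation $R$, together with vectors $-e_i$ for vertices $i$ outside the support of $R$. By \cite{CK}, these are the cones spanned by the denominator vectors of compatible cluster variables in the cluster algebra of $Q$. For $x\in\R^n$, let $x^+$ be the vector with coordinates $\max(x_i,0)$.

\begin{Cor}
A vector $x\in\R^n$ lies in the closure of the cluster fan of $Q$ if and only if $\ext(x^+,x^+)=0$.
\end{Cor}

\begin{proof}
The condition is closed, and it holds on the fan. For the converse, apply Theorem \ref{Main} to the full subquiver on the support of $x^+$.
\end{proof}

\section{Almost rigid representations}

In this section, we pass from dimension vectors to individual representations. For representations $M$ and $N$, let $\dist(M,N)$ be the least value of
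$$\dim M/M'+\dim N/N',$$
where $M'\subseteq M$ and $N'\subseteq N$ are isomorphic subrepresentations. Approximation up to a small proportion of the dimension was studied for modules over finite dimensional algebras by Elek \cite{Elek}.

We first need a fact about spaces of matrices. Its proof uses a standard maximal rank argument.

\begin{Lemma}\label{Matrices}
Let $L$ be a space of linear maps $E\to F$ between finite dimensional spaces, with $\dim L\le r^2$. Then there are $v_1,\ldots,v_r\in E$ and $\mu_1,\ldots,\mu_r\in F^*$ such that zero is the only $\xi\in L$ with $\xi v_j=0$ and $\mu_j\xi=0$ for all $j$.
\end{Lemma}

\begin{proof}
We may assume $r\ge1$. Put $L_0=L$. Choose $v_j$ so that $\dim L_{j-1}v_j$ is maximal, and put $L_j=\{\xi\in L_{j-1}\mid\xi v_j=0\}$. The numbers $\dim L_{j-1}v_j$, for $1\le j\le r$, have sum at most $r^2$. So for some $j$, the space $F_0=L_{j-1}v_j$ has dimension at most $r$.

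Every $\xi\in L_j$ has image in $F_0$. Indeed, suppose that $\xi v\notin F_0$, and choose $\xi_1,\ldots,\xi_b\in L_{j-1}$ such that the $\xi_iv_j$ form a basis of $F_0$. For general $t\in k$, the vectors $\xi_i(v_j+tv)$ and $\xi(v_j+tv)=t\xi v$ are linearly independent, which contradicts the choice of $v_j$. It now suffices to choose $\mu_1,\ldots,\mu_r$ whose restrictions span $F_0^*$.
\end{proof}

\begin{Prop}\label{Distance}
There is a constant $K$, depending only on $Q$, such that for every representation $M$ and every rigid representation $R$,
$$\dist(M,R)\le K\Bigl(\sqrt{\dim\Ext^1(M,M)}+|d_M-d_R|\Bigr).$$
\end{Prop}

\begin{proof}
Say that $M$ is a \emph{corner} of $X$ if, up to isomorphism, $X(i)=M(i)\oplus S(i)$ for some spaces $S(i)$, and
$$X_a=\begin{pmatrix}M_a&B_a\\ C_a&D_a\end{pmatrix}\qquad\text{for all }a\in Q_1.$$
Let $r$ be the least non-negative integer with $\dim\Ext^1(M,M)\le r^2$. We claim that if $d_i\ge\dim M(i)+r|Q_1|$ for all $i$, then $M$ is a corner of a general representation of dimension vector $d$.

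Let $\mathcal{A}$ be the affine space of all $X$ of the above block form. It suffices to show that the action map from ${\rm GL}_d(k)\times\mathcal{A}$ to the space of representations of dimension vector $d$ has surjective differential at some point $(1,X)$. The image of this differential contains all tuples whose upper left blocks are zero. It also contains the tuples $(g_{h(a)}X_a-X_ag_{t(a)})_a$, whose upper left blocks are
$$g^{11}_{h(a)}M_a-M_ag^{11}_{t(a)}+g^{12}_{h(a)}C_a-B_ag^{21}_{t(a)}.$$
Under the trace pairing, the annihilator of the image therefore consists of tuples $\xi=(\xi_a:M(h(a))\to M(t(a)))_a$ which lie in $L=\Ext^1(M,M)^*$ and satisfy
\begin{equation}\label{Annihilator}
\sum_{t(a)=i}\xi_aB_a=0,\qquad\sum_{h(a)=i}C_a\xi_a=0\qquad\text{for all }i.
\end{equation}
View $L$ as a space of maps $\bigoplus_aM(h(a))\to\bigoplus_aM(t(a))$, and choose $v_j$ and $\mu_j$ as in Lemma \ref{Matrices}. In each $S(i)$, reserve a separate block of $r$ coordinates for every arrow. Fill the corresponding $r$ columns of $B_a$ with the $a$-components of the $v_j$, and the corresponding $r$ rows of $C_a$ with the $a$-components of the $\mu_j$. Set all other entries to zero. Then (\ref{Annihilator}) implies $\xi v_j=0$ and $\mu_j\xi=0$ for all $j$, so $\xi=0$. This proves the claim.

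Now take $d_i=\max(\dim M(i)+r|Q_1|,\dim R(i))$. By the claim, applied to $M$ and to $R$, a general $X$ of dimension vector $d$ has both of them as corners. Let $M^0\subseteq M$ consist of the vectors killed by all the maps $C_aM_w$, where $w$ is a path, possibly trivial, ending at $t(a)$. This is a subrepresentation of both $M$ and $X$. Its codimension in $X$ is at most $N(\dim X-\dim M)$, where $N$ is the number of paths in $Q$. Define $R^0$ in the same way. Then $M^0\cap R^0$ is a subrepresentation of both $M$ and $R$, and its codimension in $X$ is at most $N(2\dim X-\dim M-\dim R)$. Since $\dim X-\dim M$ and $\dim X-\dim R$ are at most $nr|Q_1|+2|d_M-d_R|$, the result follows.
\end{proof}

Combining this with the main theorem gives the stability theorem.

\begin{Theo}\label{Stability}
Let $Q$ be an acyclic quiver and let $\epsilon>0$. There are $\eta>0$ and a finite set $\mathcal{E}$ of exceptional representations with the following property. For every representation $M$ with
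$$\dim\Ext^1(M,M)\le\eta\,(\dim M)^2,$$
there is a rigid representation $R$, with indecomposable summands in $\mathcal{E}$, such that
$$\dist(M,R)\le\epsilon\dim M.$$
\end{Theo}

\begin{proof}
Let $\epsilon'=\epsilon/3K$, with $K$ as in Proposition \ref{Distance}. The set of tame $x$ with $|x|=1$ is compact. By Theorem \ref{Main}, it is covered by the open balls of radius $\epsilon'$ around $\ch d_{R_1},\ldots,\ch d_{R_s}$, for finitely many nonzero rigid representations $R_j$. By compactness again, there is $\eta>0$ such that these balls contain every $x\in V_+$ with $|x|=1$ and $\ext(x,x)\le\eta$. Put $b=\max_j\dim R_j/\epsilon'$. We may assume that $\eta\le\epsilon'^2$ and $\eta<b^{-2}$. Let $\mathcal{E}$ consist of the indecomposable summands of the $R_j$ and the exceptional representations of dimension at most $b$.

Let $M$ be as in the statement. If $\dim M\le b$, then $M$ is rigid and we take $R=M$. Otherwise, $\ext(\ch d_M,\ch d_M)\le\eta$, so $|\ch d_M-\ch d_{R_j}|<\epsilon'$ for some $j$. Let $R$ be the direct sum of $\lfloor\dim M/\dim R_j\rfloor$ copies of $R_j$. Then $|d_M-d_R|\le2\epsilon'\dim M$, and Proposition \ref{Distance} gives $\dist(M,R)\le3K\epsilon'\dim M$.
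\end{proof}

The converse is elementary. Replacing $M$ by a subrepresentation of codimension $r$ changes $\dim\Ext^1(M,M)$ by $O(r\dim M)$. Hence a sequence of representations satisfies $\dim\Ext^1(M_\ell,M_\ell)=o((\dim M_\ell)^2)$ if and only if there are rigid $R_\ell$ with $\dist(M_\ell,R_\ell)=o(\dim M_\ell)$.

\section{Concluding remarks}

Theorem \ref{Main} is a statement about the cones of the fan. It says that every null vector is a sum of compatible multiples of accumulation points of real Schur roots. It does not say that every normalized null vector is itself such an accumulation point.

\medskip

The constant $\eta$ in Theorem \ref{Stability} is obtained by compactness, and our proof gives no bound for it. We do not know whether the distance from a normalized vector $x$ to $\Fbar$ is bounded by a constant times a power of $\ext(x,x)$. By Proposition \ref{Distance}, such a bound would allow $\eta$ to be taken polynomial in $\epsilon$.

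\medskip

For an arbitrary finite dimensional algebra, the $E$-invariant of \cite{DF} plays the role of $\ext$, and one can ask whether its asymptotic vanishing describes the closure of the $g$-vector fan. Our argument relies on the Tits form and the Weyl group, through Lemma \ref{Cone}, and does not answer this question.

\end{document}
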